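\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}
\usepackage[margin=28mm]{geometry}

\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\bfk}{\boldsymbol{k}}
\newcommand{\bft}{\boldsymbol{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\EE}{\mathcal E}
\newcommand{\gs}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\Zf}{\mathcal Z^{f}_{q}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sw}{\mathsf w}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\df}{\coloneqq}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
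\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Reducing multiple $q$-zeta values by one substitution]{Reducing multiple $q$-zeta values\\ by a single substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirose, Maesaka and Watanabe reduce multiple $q$-zeta values to polynomials in partition multiplicities. Van Ittersum expressed their reduction in depth~$r$ by a matrix whose size is the Fibonacci number $F_{2r+1}$. We express it in all depths by one substitution in a free algebra. This gives a formula with matrices of size $r+1$, and it writes the Drop1 operator as an iterated Ihara product of one explicit series. We prove that $r+1$ is the least size for formulas of our kind and $F_{2r+1}$ the least size for formulas of his. We also answer his question on a formal version of the reduction: in the formal algebra, no bound on the degree in the parts can be achieved.
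\end{abstract}
\maketitle

\section{Introduction}
The derivative of the divisor series satisfies
\begin{equation}\label{eq:first}
\sum_{n>0}\frac{n\,q^n}{(1-q^n)^2}=\sum_{n>0}\frac{q^n}{(1-q^n)^3}-\sum_{0<m<n}\frac{q^m}{1-q^m}\,\frac{q^n}{(1-q^n)^2}.
\end{equation}
On the left the summation index appears as a factor, while on the right it appears only in exponents. Bachmann \cite[Conjecture~4.3]{Ba} conjectured that such factors can be removed from every multiple $q$-zeta value, and Hirose, Maesaka and Watanabe \cite{HMW} proved this. In their model
\[
\zeta^\dagger_q(k_1,\dots,k_d)\df\sum_{\substack{0<n_1\le\dots\le n_d\\ n_j<n_{j+1}\text{ if }k_j\ne0}}\ \prod_{k_j\neq0}\frac{q^{n_j}}{(1-q^{n_j})^{k_j}}\qquad(k_j\ge0,\ k_d\neq 0)
\]
the factors come from the entries~$0$, and \eqref{eq:first} reads $\zeta_q^\dagger(0,2)=\zeta_q^\dagger(3)-\zeta_q^\dagger(1,2)$. If the series are read as sums over partitions, the number of zeros is the degree in the parts, and the values without zeros involve only the multiplicities.

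Let $\fh^1\subset\ZZ\langle x,y\rangle$ be the ring generated by the $b_k\df yx^{k-1}$ with $k\ge1$. For a tuple of positive integers $\bfc=(\ell_1,k_1,\dots,\ell_r,k_r)$, of \emph{depth}~$r$, two elements $\EE_0(\bfc),\EE_1(\bfc)\in\fh^1$ are constructed recursively in \cite{HMW}. The first expresses $\zeta_q^\dagger(0^{\ell_1-1},k_1,\dots,0^{\ell_r-1},k_r)$ by values without zeros; for instance $\EE_0(2,2)=b_3-b_1b_2$. The second removes the entries~$1$ from Bradley--Zhao values. Van Ittersum \cite[Theorem~1.2]{vI} found the closed formula
\begin{equation}\label{eq:vI}
\gs_r\df\sum_{\bfc\in\ZZ_{>0}^{2r}}\EE_\epsilon(\bfc)\,t_1^{c_1}\cdots t_{2r}^{c_{2r}}=\bigl[(1+y\,\mathsf C_r)^{-1}\bigr]_{\emptyset,[2r]}\qquad(\epsilon\in\{0,1\}).
\end{equation}
The matrix $\mathsf C_r$ is built from partial domino tilings, and its size is the Fibonacci number~$F_{2r+1}$. In this paper we replace these exponentially large matrices by one substitution, which does not depend on~$r$.

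Fix $\epsilon$, let $x$ be central and put $\lambda\df x^\epsilon(x-1)$. In the power series ring in four non-commuting letters $X,Y,A,B$ define $W$ and $V$ by
\begin{equation}\label{eq:WV}
W-x(XW+WY)+x\,XWY=B,\qquad V\df(1+\lambda AW)^{-1}A .
\end{equation}
Thus $W$ is the combination of the words $X^iBY^j$ whose coefficients are those of $u^iv^j$ in $1/\Delta(u,v)$, where
\[
\Delta(u,v)\df\Delta_x(u,v)\df1-x(u+v)+x\,uv .
\]
Let $R_x$ be the substitution which fixes $X$, $Y$ and all scalars and is given by
\begin{equation}\label{eq:R}
R_x(A)\df V-x(YV+VX)+x\,YVX,\qquad R_x(B)\df W+\lambda\,WAW .
\end{equation}
We encode tuples by words and elements of $\fh^1$ by polynomials in commuting variables:
\begin{align*}
\sw(\bfc)&\df B\,Y^{\ell_1-1}AX^{k_1-1}B\cdots Y^{\ell_r-1}AX^{k_r-1}B,\\
\sZ_s(b_{k_1}\cdots b_{k_d})&\df\sum_{1\le n_1<\dots<n_d\le s}\ \prod_{j=1}^d(x_{n_j}-1)\,x_{n_j}^{k_j-1}.
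\end{align*}
Nothing is lost in the second encoding. Apply $f\mapsto(f-f|_{x_j=1})/(x_j-1)$ to $\sZ_s(w)$ for $j=1,\dots,s$. Then the coefficient of $x_1^{k_1-1}\cdots x_s^{k_s-1}$ in the result is the coefficient of $b_{k_1}\cdots b_{k_s}$ in~$w$.

\begin{theorem}\label{thm:main}
For $\epsilon\in\{0,1\}$, every $s\ge0$ and every tuple $\bfc$ of any depth, $\sZ_s(\EE_\epsilon(\bfc))$ is the coefficient of $\sw(\bfc)$ in
\[
R_{x_s}\circ\dots\circ R_{x_1}(B).
\]
\end{theorem}

To obtain $\gs_r$ we substitute matrices with rows and columns indexed by $0,\dots,r$, namely
\begin{equation}\label{eq:matrices}
\begin{gathered}
X=\operatorname{diag}(0,t_2,t_4,\dots,t_{2r}),\qquad Y=\operatorname{diag}(t_1,t_3,\dots,t_{2r-1},0),\\
A=\sum_{i=1}^r t_{2i-1}t_{2i}\,E_{i-1,i},\qquad B=1,
\end{gathered}
\end{equation}
where the $E_{i,j}$ are the matrix units. For fixed matrices $X,Y$, let $\varrho_x$ be the map on pairs $(A,B)$ defined by the right-hand sides of \eqref{eq:R}. Since $X$ and $Y$ are diagonal here, $W$ arises from $B$, and $R_x(A)$ from $V$, by rescaling the entries.

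\begin{corollary}\label{cor:matrices}
For $r\ge1$, the series $\sZ_s(\gs_r)$ is the entry $(0,r)$ of the second matrix of the pair $\varrho_{x_1}\circ\dots\circ\varrho_{x_s}(A,B)$. In particular, it can be evaluated with $O(sr^3)$ field operations.
\end{corollary}

For $r=20$ the matrices have size $21$, whereas $F_{41}=165580141$. For $r=1$ the corollary gives
\[
\sZ_s(\gs_1)=\sum_{m=1}^s\frac{x_m^\epsilon(x_m-1)\,t_1t_2}{(1-x_mt_1)(1-x_mt_2)}\prod_{m<n\le s}\frac{\Delta_{x_n}(t_1,t_2)}{(1-x_nt_1)(1-x_nt_2)} .
\]
For $\epsilon=0$ the coefficient of $t_1^2t_2^2$ is $\sZ_s(b_3-b_1b_2)$, in agreement with \eqref{eq:first}.

The \emph{Drop1 operator} $\mathcal D$ of Hirose, Maesaka, Seki and Watanabe \cite{HMSW} writes each multiple zeta value in terms of those without entries~$1$. It sends $y^{\ell_1}x^{k_1}\cdots y^{\ell_r}x^{k_r}$ to the part of $\EE_1(\bfc)$ of weight $|\bfc|\df c_1+\dots+c_{2r}$; see \cite[Section~2.5]{vI}. The formula for it in \cite[Corollary~1.6]{vI} again uses matrices of size $F_{2r+1}$. Ours needs only two letters and the Ihara product
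\[
F\circledast G\df F\cdot G(F^{-1}XF,\,Y).
\]

\begin{corollary}\label{cor:drop1}
Put
\[
W_x\df\sum_{i,j\ge0}\binom{i+j}{i}x^{i+j}X^iY^j,\qquad U_x\df W_x+x\,W_xYW_x .
\]
Let $w$ be a word in $x,y$ that begins with $y$ and ends with $x$. Then the coefficient of $b_{k_1}\cdots b_{k_s}$ in $\mathcal D(w)$ is the coefficient of $x_1^{k_1}\cdots x_s^{k_s}\,w(X,Y)$ in
\[
U_{x_s}\circledast\bigl(\cdots\circledast(U_{x_2}\circledast U_{x_1})\bigr).
\]
\end{corollary}

The next theorem shows that the saving over \eqref{eq:vI} requires a non-linear map, and that our matrices cannot be made smaller.

\begin{theorem}\label{thm:size}
Let $r\ge1$ and $\epsilon\in\{0,1\}$, and let $K$ be a field containing $\Q(t_1,\dots,t_{2r})$.
\begin{enumerate}[{\upshape(i)}]
\item If $\gs_r=u\,(1+y\,C)^{-1}v$ for an $n\times n$ matrix $C$ over $K[\![x]\!]$ and vectors $u,v$ over~$K$, then $n\ge F_{2r+1}$.
\item Let $X,Y,A,B$ be upper triangular $n\times n$ matrices over $K$, with $A$ strictly upper triangular. If one $K$-linear form sends the second matrix of $\varrho_{x_1}\circ\dots\circ\varrho_{x_s}(A,B)$ to $\sZ_s(\gs_r)$ for all~$s$, then $n\ge r+1$.
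\end{enumerate}
\end{theorem}

The same four letters let us settle \cite[Question~1.4]{vI}. It asks whether the reduction can be carried out in the algebra $\Zf$ of formal multiple Eisenstein series, which we recall in Section~\ref{sec:formalalg}. That the symbols without zeros span $\Zf$ was conjectured by Bachmann and van Ittersum \cite[Section~2]{BvI}. A single zero can be removed by a theorem of Burmester \cite[Theorem~6.4]{Bu1}, and Brindle \cite{Br} treated further cases in an ungraded version. The reduction fails for every larger number of zeros.

\begin{theorem}\label{thm:formal}
For every $m\ge2$ there are infinitely many symbols in $\Zf$ with exactly $m$ zeros that are algebraically independent over the subalgebra generated by all symbols with fewer zeros. For $m=2$ one of them can be chosen of weight~$18$.
\end{theorem}

We do not decide the corresponding formal question for the Bradley--Zhao values, and we do not know whether $18$ is the least weight in which the reduction fails.

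Section~\ref{sec:prelim} collects the results that we use. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:subst} by exchanging two factors in a product. This device is familiar from Yang--Baxter maps \cite{V} and from isomonodromy transformations of difference equations \cite{Bo}. Sections~\ref{sec:size} and~\ref{sec:formal} contain the proofs of Theorems~\ref{thm:size} and~\ref{thm:formal}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite sums}
For $N\ge1$ put
\[
\zeta^\dagger_{q,N}(k_1,\dots,k_d)\df\sum_{\substack{0<n_1\le\dots\le n_d<N\\ n_j<n_{j+1}\text{ if }k_j\ne0}}\ \prod_{k_j=0}\frac1{1-q^{N-n_j}}\prod_{k_j\neq0}\frac{q^{n_j}}{(1-q^{n_j})^{k_j}} .
\]
Let $S^0_N(\bfc)$ be its value at $(0^{\ell_1-1},k_1,\dots,0^{\ell_r-1},k_r)$. Let $S^1_N(\bfc)$ be the sum of its values at all indices obtained from $(1^{\ell_1-1},k_1+1,\dots,1^{\ell_r-1},k_r+1)$ by replacing a subset of the entries $1$ by~$0$. We use the following characterisation of the words $\EE_\epsilon(\bfc)$, and not the recursion that defines them.

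\begin{theorem}[{\cite[Theorem~3.7 and Lemma~2.6]{HMW}}]\label{thm:HMW}
The element $\EE_\epsilon(\bfc)$ is the unique $w\in\fh^1$ such that, for all $N\ge1$, the value of $\sZ_{N-1}(w)$ at $x_n=1/(1-q^n)$ is $S_N^\epsilon(\bfc)$.
\end{theorem}

\subsection{Words in four letters}
Put $e_k\df AX^{k-1}B$, and let $\FF$ be the free algebra generated by $Y,e_1,e_2,\dots$. Then
\[
\MM\df\bigoplus_{i\ge0}X^iB\,\FF
\]
has the basis $X^i\sw(\bfc)Y^j$, where $\sw(\emptyset)=B$. Let $\NN$ be the span of the basis elements with $i+j>0$, and write $\equiv$ for congruence modulo~$\NN$. The words $\sw(\bfc)$ form a basis of $\MM/\NN$, and $f\mapsto Bf$ identifies $\FF/\FF Y$ with $\MM/\NN$. In Section~\ref{sec:subst} these spaces are completed with respect to the length of words. In Section~\ref{sec:formal} they consist of finite rational combinations.

\subsection{The formal algebra}\label{sec:formalalg}
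Let $\mathcal V$ be the $\Q$-span of the words in letters $b_0,b_1,b_2,\dots$ that do not end in~$b_0$. It carries the quasi-shuffle product $\ast$ in which $b_i$ and $b_j$ merge to $b_{i+j}$ for $i,j\ge1$, and $b_0$ merges with no letter. The letter $b_0$ has weight~$1$, and $b_k$ has weight $k$ for $k\ge1$. Let $\tau$ be the involution
\[
b_0^{\ell_1-1}b_{k_1}\cdots b_0^{\ell_r-1}b_{k_r}\longmapsto b_0^{k_r-1}b_{\ell_r}\cdots b_0^{k_1-1}b_{\ell_1}.
\]
Then $\Zf$ is the quotient of $(\mathcal V,\ast)$ by the ideal generated by all $v-\tau v$. A \emph{symbol with $m$ zeros} is the class of a word with $m$ letters~$b_0$. Up to reading words backwards, this is Burmester's balanced setup \cite{Bu2}. It is isomorphic to the algebra of formal multiple Eisenstein series, the number of zeros corresponding to the lower weight; see \cite[Section~6]{BvI}.

Give $\FF$ the coproduct for which $Y$ is primitive and
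\[
\Gamma(z)\df1+\sum_{k\ge1}e_kz^{-k}=1+A(z-X)^{-1}B
\]
is group-like. It descends to $\FF/\FF Y=\MM/\NN$. We regard the $\sw(\bfc)$ as the basis dual to the words $b_0^{\ell_1-1}b_{k_1}\cdots b_0^{\ell_r-1}b_{k_r}$. Then the transpose of the coproduct is~$\ast$. The transpose of $\tau$ is induced by the anti-automorphism of $\Q\langle X,Y,A,B\rangle$ that exchanges $X$ and $Y$ and fixes $A$ and~$B$, which we also call~$\tau$.

\subsection{The Grothendieck--Teichm\"uller Lie algebra}\label{sec:grt}
Drinfeld's Lie algebra $\grt$ consists of Lie series in two letters $a,b$. It is graded by the degree, and its bracket is
\[
\{f,g\}=[f,g]+D_fg-D_gf,\qquad\text{where }D_f\text{ is the derivation }a\mapsto0,\ b\mapsto[b,f].
\]
The \emph{depth} of $f\ne0$ is its least degree in~$b$. We need three facts.
\begin{enumerate}[(G1)]
\item Every $f\in\grt$ satisfies $f(a,b)=-f(b,a)$ and $[b,f(a,b)]+[c,f(a,c)]=0$, where $c=-a-b$ \cite[Section~5]{Dr}.
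\item For each $k\ge1$ there is $\sigma_{2k+1}\in\grt$ of degree $2k+1$ whose part of degree one in $b$ is $\ad_a^{2k}b$ \cite[Proposition~6.3]{Dr}.
\item Let $f\in\grt$ be homogeneous of depth at least~$2$. In $f(a,-b)$, discard the words ending in $a$ and replace $a^{k_1-1}b\cdots a^{k_d-1}b$ by $e_{k_1}\cdots e_{k_d}$. The result is primitive in~$\FF$.
\end{enumerate}
The last statement is Furusho's theorem \cite{F} that $\grt$ satisfies the double shuffle relations. The correction term in those relations vanishes in depth at least~$2$.

\section{The substitution}\label{sec:subst}

\subsection{Exchanging two factors}
For scalars $\xi,\eta$ put
\[
L(\xi)\df1+\epsilon(\xi-1)Y+\xi^\epsilon(\xi-1)\,A(1-\xi X)^{-1}B,\qquad M(\eta)\df(1-\eta Y)^{-1}.
\]
Let $T\df1+\lambda AW$, so that $V=T^{-1}A$ and $R_x(B)=WT$.

\begin{lemma}\label{lem:exchange}
If $\xi\eta=x(\xi+\eta-1)$, then
\[
L(\xi)\,M(\eta)=T\;M(\eta)\,R_x\bigl(L(\xi)\bigr)\;T^{-1}.
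\]
\end{lemma}

\begin{proof}
The hypothesis gives $(\xi-1)(\eta-x)=(x-1)\eta$ and $x(\xi-1)(1-\eta)=-(x-1)\xi\eta$. Hence
\[
(\xi-1)\bigl(\Delta(u,v)-(1-xu)(1-\eta v)\bigr)=(x-1)\,\eta v\,(1-\xi u).
\]
It also gives $\xi^\epsilon\eta=x^\epsilon(\eta+\epsilon(\xi-1))$ for both values of~$\epsilon$. Together these yield the partial fraction decomposition
\begin{equation}\label{eq:pf}
\frac{\xi^\epsilon(\xi-1)\,\Delta(u,v)}{(1-\xi u)(1-\eta v)}=f(u)+\lambda\,g(v),
\end{equation}
where
\[
f(u)\df\frac{\xi^\epsilon(\xi-1)(1-xu)}{1-\xi u},\qquad g(v)\df\frac{(\eta+\epsilon(\xi-1))\,v}{1-\eta v}.
\]
Note that $(1+\epsilon(\xi-1)Y)\,M(\eta)=1+g(Y)$.

Let $u$ be left multiplication by $X$ and $v$ right multiplication by~$Y$. Then $\Delta(u,v)W=B$. Applying \eqref{eq:pf} to $W$ gives
\[
L(\xi)M(\eta)=1+g(Y)+A\bigl(f(X)W+\lambda W g(Y)\bigr)=1+T g(Y)+A f(X)W .
\]
Now let $u$ be right multiplication by $X$ and $v$ left multiplication by~$Y$. Then $\Delta(u,v)V=R_x(A)$. Applying \eqref{eq:pf} to $V$ and using $\lambda VWT=T^{-1}(T-1)T=T-1$ gives
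\begin{align*}
M(\eta)R_x(L(\xi))&=1+g(Y)+\bigl(V f(X)+\lambda g(Y)V\bigr)WT\\
&=1+g(Y)T+T^{-1}A f(X)WT .
\end{align*}
Conjugating the second expression by $T$ yields the first.
\end{proof}

Put $\xi_n\df1/(1-q^n)$ and
\[
\Phi_N\df M(\xi_{N-1})L(\xi_1)\cdot M(\xi_{N-2})L(\xi_2)\cdots M(\xi_1)L(\xi_{N-1}),\qquad\Phi_1=1 .
\]
We have $q^n/(1-q^n)^k=(\xi_n-1)\xi_n^{k-1}$. So the $n$th pair of factors accounts for the summation indices equal to~$n$, which belong to any number of zeros followed by at most one nonzero entry. For $\epsilon=1$, a letter $Y$ stands for an entry $0$ or $1$, and $e_k$ stands for the entry $k+1$. Therefore
\begin{equation}\label{eq:Phi}
B\,\Phi_N\equiv\sum_{\bfc}S^\epsilon_N(\bfc)\,\sw(\bfc).
\end{equation}

\begin{proposition}\label{prop:step}
For $N\ge1$ and $x=\xi_N$ we have $B\,\Phi_{N+1}\equiv R_x(B\,\Phi_N)$.
\end{proposition}

\begin{proof}
The identity $q^nq^{N-n}=q^N$ says that $\xi=\xi_n$ and $\eta=\xi_{N-n}$ satisfy the hypothesis of Lemma~\ref{lem:exchange}. We regroup the factors of $\Phi_{N+1}$ and apply the lemma to each pair:
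\[
\Phi_{N+1}=M(x)\Bigl(\prod_{n=1}^{N-1}L(\xi_n)M(\xi_{N-n})\Bigr)L(x)=M(x)\,T\,R_x(\Phi_N)\,T^{-1}L(x).
\]
By \eqref{eq:WV}, $W$ equals $B\,M(x)$ up to words beginning with~$X$. Hence $B\,M(x)T$ equals $WT=R_x(B)$ up to such words. Likewise $W$ equals $(1-xX)^{-1}B$ up to words ending in~$Y$. Hence $L(x)-T\in\FF Y$, so that $T^{-1}L(x)\in1+\FF Y$. The congruence follows.
\end{proof}

\subsection{From finite sums to words}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:WV} and \eqref{eq:R}, the substitution $R_x$ preserves $\MM$ and $\NN$, and it sends every word to itself plus longer words. For $x=1$ we have $\lambda=0$ and
\[
R_1(A)=(1-Y)A(1-X),\qquad R_1(B)=(1-X)^{-1}B(1-Y)^{-1}.
\]
So $R_1(\sw(\bfd))=(1-X)^{-1}\sw(\bfd)(1-Y)^{-1}\equiv\sw(\bfd)$. As $\sw(\bfc)$ has length $|\bfc|+1$, there are polynomials $p_{\bfd,\bfc}\in\ZZ[x]$ with
\begin{equation}\label{eq:p}
R_x(\sw(\bfd))\equiv\sw(\bfd)+(x-1)\sum_{|\bfc|>|\bfd|}p_{\bfd,\bfc}(x)\,\sw(\bfc).
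\end{equation}
Define $\EE'(\bfc)\in\fh^1$ by $\EE'(\emptyset)=1$ and $\EE'(\bfc)=\sum_{|\bfd|<|\bfc|}\EE'(\bfd)\,y\,p_{\bfd,\bfc}(x)$. Separating the terms of $\sZ_s$ in which the last index equals $s$, we find
\[
\sZ_s(\EE'(\bfc))=\sZ_{s-1}(\EE'(\bfc))+(x_s-1)\sum_{|\bfd|<|\bfc|}\sZ_{s-1}(\EE'(\bfd))\,p_{\bfd,\bfc}(x_s).
\]
By \eqref{eq:p} and induction on $s$, this gives
\[
\sum_{\bfc}\sZ_s(\EE'(\bfc))\,\sw(\bfc)\equiv R_{x_s}\circ\dots\circ R_{x_1}(B).
\]
At $x_n=\xi_n$ the right-hand side is congruent to $B\,\Phi_{s+1}$, by Proposition~\ref{prop:step}. So \eqref{eq:Phi} and Theorem~\ref{thm:HMW} show that $\EE'(\bfc)=\EE_\epsilon(\bfc)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matrices}]
The letters $A$ and $B$ alternate in all words that occur. Hence all series converge in the $t_i$ when the matrices \eqref{eq:matrices} are substituted. The entry $(0,r)$ of $X^i\sw(\bfc)Y^j$ is $t_1^{c_1}\cdots t_{2r}^{c_{2r}}$ if $i=j=0$ and $\bfc$ has depth~$r$, and it is zero otherwise. Moreover, the value of $R_x(F)$ at a pair $(A,B)$ is the value of $F$ at $\varrho_x(A,B)$. The first claim now follows from Theorem~\ref{thm:main}. Each application of $\varrho_x$ takes two entrywise rescalings, one inversion of a unitriangular matrix and a bounded number of matrix products.
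\end{proof}

\begin{remark}
A single tuple $\bfc$ can be treated in the same way. Let $n=|\bfc|+1$, and substitute for each letter the sum of the $E_{i-1,i}$ over the positions $i$ at which it occurs in $\sw(\bfc)$. The entry $(0,n)$ is then the coefficient of $\sw(\bfc)$. All entries have degree at most $n$ in the~$x_j$, since every factor $x$ in \eqref{eq:R} comes with an additional letter. So for fixed $s$ the terms of $\EE_\epsilon(\bfc)$ with at most $s$ letters $y$ can be computed with a number of arithmetic operations that is polynomial in~$|\bfc|$.
\end{remark}

\subsection{The Drop1 operator}

\begin{proof}[Proof of Corollary~\ref{cor:drop1}]
We use the substitution $R_x$ for $\epsilon=0$. Let $\pi$ be the homomorphism that fixes $X$ and $Y$ and sends $A\mapsto Y$ and $B\mapsto1$. Write $w=y^{\ell_1}x^{k_1}\cdots y^{\ell_r}x^{k_r}$, with corresponding tuple~$\bfc$. The basis elements of $\MM$ that $\pi$ sends to $w(X,Y)$ are the $\sw(\bfd)$ for which $S^0_N(\bfd)$ is one of the summands in the definition of $S^1_N(\bfc)$. By Theorem~\ref{thm:HMW}, $\EE_1(\bfc)$ is the sum of the corresponding $\EE_0(\bfd)$. So by Theorem~\ref{thm:main}, $\sZ_s(\EE_1(\bfc))$ is the coefficient of $w(X,Y)$ in $\pi R_{x_s}\cdots R_{x_1}(B)$.

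Give the $x_j$ degree~$1$, the letters $X,Y,A$ degree $-1$ and $B$ degree~$0$. The substitution $R_x$ does not raise the degree. Its degree-preserving part $R^{\mathrm{cl}}_x$ is obtained by replacing $\lambda$ by $x$ and omitting the terms $xXWY$ and $xYVX$. In particular $\EE_1(\bfc)$ has weight at most $|\bfc|$, and the coefficient of $w(X,Y)$ in $\pi R^{\mathrm{cl}}_{x_s}\cdots R^{\mathrm{cl}}_{x_1}(B)$ is the image of $\mathcal D(w)$ under
\[
b_{h_1}\cdots b_{h_d}\longmapsto\sum_{1\le n_1<\dots<n_d\le s}x_{n_1}^{h_1}\cdots x_{n_d}^{h_d}.
\]
It remains to prove that $\pi R^{\mathrm{cl}}_x(F)=U_x\circledast\pi(F)$ for $F\in\MM$.

We have $W_x-x(XW_x+W_xY)=1$. With $T=1+xYW_x$, this gives $\pi R_x^{\mathrm{cl}}(B)=W_xT=U_x$ and
\begin{align*}
\pi R_x^{\mathrm{cl}}(A)\,U_x&=T^{-1}Y(W_x-xXW_x)\,T-YT^{-1}(xYW_x)\,T\\
&=T^{-1}Y(1+xW_xY)\,T-Y(T-1)\\
&=YT-Y(T-1)=Y.
\end{align*}
Hence $\pi R_x^{\mathrm{cl}}(e_k)=Y(U_x^{-1}XU_x)^{k-1}$. For $f\in\FF$ we conclude that
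\[
\pi R_x^{\mathrm{cl}}(X^iBf)=X^iU_x\cdot(\pi f)(U_x^{-1}XU_x,Y)=U_x\circledast\pi(X^iBf).\qedhere
\]
\end{proof}

\section{The size of the matrices}\label{sec:size}

\subsection{The Fibonacci matrices}
We recall the matrix in \eqref{eq:vI}. Its rows and columns are indexed by the set $\UU(r)$ of those $S\subseteq[2r]=\{1,\dots,2r\}$ whose complement is a disjoint union of pairs $\{i,i+1\}$. A \emph{domino} of $S=\{s_1<\dots<s_{2m}\}$ is a pair $\{s_i,s_{i+1}\}$, and removing it gives another member of $\UU(r)$. Put $t_{s_0}=t_{s_{2m+1}}=0$ and
\[
\Delta^{\mathrm{odd}}_S\df\prod_{i=1}^{m}\Delta(t_{s_{2i-1}},t_{s_{2i}}),\qquad\Delta^{\mathrm{even}}_S\df\prod_{i=0}^{m}\Delta(t_{s_{2i}},t_{s_{2i+1}}).
\]
Let $\Omega(x)\df1-(x-1)\mathsf C_r$, with entries $\omega_{S',S}$. These are rational functions of $x$ that are regular at $x=0$, and they vanish unless $S'\subseteq S$. By \cite[Lemma~5.5]{vI}, for $S'=S\setminus\{s_i,s_{i+1}\}$ we have
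\begin{equation}\label{eq:omega}
\omega_{S,S}=\frac{\Delta_S^{\mathrm{odd}}}{\Delta_S^{\mathrm{even}}},\qquad
\omega_{S',S}=(-1)^{i-1}\lambda\,t_{s_i}t_{s_{i+1}}\frac{\Delta_{S'}^{\mathrm{odd}}}{\Delta_S^{\mathrm{even}}}.
\end{equation}
For $\epsilon=1$ each column of $\Omega(x)$ has sum~$1$ \cite[Proposition~4.1]{vI}.

Let $\mathfrak A$ be the unital $K$-algebra generated by the Taylor coefficients of $\Omega(x)$ at $x=0$, or equivalently by those of $\mathsf C_r$. It acts on the space $P$ of column vectors, with basis $(v_S)_{S\in\UU(r)}$.

\begin{proposition}\label{prop:minimal}
The vector $v_{[2r]}$ generates the $\mathfrak A$-module $P$. No nonzero submodule of $P$ consists of vectors whose coordinate at $\emptyset$ is zero.
\end{proposition}

\begin{proof}
The action is triangular, so the composition factors of $P$ are the characters $\chi_S$ given by the diagonal entries. The zeros of $\omega_{S,S}$ determine~$S$. Hence these characters are distinct, and each occurs once.

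Let $S'=S\setminus\{s_i,s_{i+1}\}$, and write $a,b,c,d$ for $t_{s_{i-1}},t_{s_i},t_{s_{i+1}},t_{s_{i+2}}$. From $\Delta(u,v)=1-x+x(1-u)(1-v)$ we get
\[
\Delta(b,c)\Delta(a,d)-\Delta(a,b)\Delta(c,d)=x(1-x)(b-d)(c-a).
\]
With \eqref{eq:omega} this gives, for either parity of $i$,
\begin{equation}\label{eq:ratio}
\frac{\omega_{S,S}-\omega_{S',S'}}{\omega_{S',S}}=-\frac{(b-d)(c-a)}{bc}\cdot\frac{x^{1-\epsilon}}{\Delta(a,d)} .
\end{equation}
This is not constant in $x$, unless $\epsilon=1$ and $S'=\emptyset$.

Outside this exceptional case, we claim that a submodule $Q$ which has the factor $\chi_S$ also has the factor $\chi_{S'}$. Let $P_S$ be the submodule spanned by the $v_{S''}$ with $S''\subseteq S$. Let $P'$ be the submodule spanned by the same vectors except $v_S$ and~$v_{S'}$. Since $\chi_S$ occurs neither in $P/P_S$ nor in $P'$, it occurs in the image of $Q\cap P_S$ in $P_S/P'$. If $\chi_{S'}$ did not occur there, this image would be an invariant line $K(v_S+\kappa v_{S'})$. That means $\omega_{S',S}=\kappa(\omega_{S,S}-\omega_{S',S'})$, contradicting \eqref{eq:ratio}.

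The module $\mathfrak Av_{[2r]}$ has the factor $\chi_{[2r]}$, and every $S$ arises from $[2r]$ by removing dominoes. By the claim this module has all factors $\chi_S$, except possibly $\chi_\emptyset$ when $\epsilon=1$. In that case the sum of the coordinates is a homomorphism from $P$ to $\chi_\emptyset$ which does not vanish on $v_{[2r]}$. So $\mathfrak Av_{[2r]}=P$.

Finally, let $Q\neq0$ be a submodule. By the claim it has a factor $\chi_S$ with $|S|\le2$. So it meets $Kv_\emptyset+Kv_S$ nontrivially for some $S$ with $|S|=2$. If the coordinate at $\emptyset$ vanished on~$Q$, then $v_S\in Q$. This is impossible because $\omega_{\emptyset,S}\ne0$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By Proposition~\ref{prop:minimal}, the columns at $[2r]$ of the elements of $\mathfrak A$ span~$P$, and their rows at $\emptyset$ span the dual of~$P$.

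(i) Consider the infinite matrix, indexed by pairs of words $\alpha,\beta$ in the~$b_k$, whose entry is the coefficient of $\alpha\beta$ in $\gs_r$. Write $-C=\sum_kC_kx^{k-1}$. The coefficient of $b_{k_1}\cdots b_{k_s}$ in $u(1+yC)^{-1}v$ is $uC_{k_1}\cdots C_{k_s}v$, so the infinite matrix has rank at most~$n$. The same expression for \eqref{eq:vI}, together with the two spanning properties, shows that its rank is $\dim P=F_{2r+1}$.

(ii) Let $\mathcal O$ be the ring obtained from $K[x]$ by inverting $\Delta(\alpha,\beta)$ for all diagonal entries $\alpha$ of $X$ and $\beta$ of~$Y$. These polynomials are the eigenvalues of the linear operator in \eqref{eq:WV}, and $AW$ is nilpotent. So $\varrho_x$ is a polynomial map with coefficients in~$\mathcal O$. By hypothesis and \eqref{eq:vI}, the rational function
\[
\sZ_s(\gs_r)=\bigl[\Omega(x_1)\cdots\Omega(x_s)\bigr]_{\emptyset,[2r]}
\]
lies in $\mathcal O^{\otimes s}$ for all~$s$. Take Taylor coefficients in all variables but one. The two spanning properties then show that every entry of $\Omega(x)$ lies in~$\mathcal O$.

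By \eqref{eq:omega}, the entry $\omega_{\emptyset,\{2i-1,2i\}}$ has poles at $1/t_{2i-1}$ and $1/t_{2i}$. Hence each $1-t_j$ is one of the products $(1-\alpha)(1-\beta)$. These products form an $n\times n$ matrix of rank at most one, so they generate a field of transcendence degree at most $2n-1$ over~$\Q$. Thus $2r\le2n-1$.
\end{proof}

\section{Derivations of the formal algebra}\label{sec:formal}
We prove Theorem~\ref{thm:formal} by constructing derivations of $\Zf$ that vanish on all symbols with fewer than $m$ zeros. The ingredients have precursors. The general construction of Section~\ref{sec:coder} is a counterpart in four letters of the operations behind the uri bracket studied by Bachmann and Kawamura \cite{BKa}. The operator $\sD$ plays the role of the derivation $\delta$ of \cite{BvI}. The operators $\sP$ and $\sQ$ correspond to the two summands in Burmester's embedding of the double shuffle Lie algebra \cite{Bu1}. Our argument depends on using these two summands separately.

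\subsection{Coderivations}\label{sec:coder}
For a Laurent series $F$ in $z^{-1}$, let $F_+$ be its polynomial part and $F_-\df F-F_+$. Given $\varphi=\sum\varphi_jz^j$ and $\varphi'=\sum\varphi'_jz^j$ in $\FF[z]$, define a derivation $d$ of $\Q\langle X,Y,A,B\rangle$ by
\begin{equation}\label{eq:d}
dX=dY=0,\qquad dB=\sum_jX^jB\varphi_j,\qquad dA=-\sum_j\varphi'_jAX^j .
\end{equation}
It preserves $\FF$, $\MM$ and~$\NN$. Since $(z^j\Gamma)_-=AX^j(z-X)^{-1}B$, we have
\begin{equation}\label{eq:dGamma}
d\Gamma=(\Gamma\varphi-\varphi'\Gamma)_- .
\end{equation}
We write $d_\varphi$ for this derivation when $\varphi'=(\Gamma\varphi\Gamma^{-1})_+$.

\begin{lemma}\label{lem:coder}
If the coefficients of $\varphi$ are primitive, then $d_\varphi$ induces a coderivation of $\MM/\NN$.
\end{lemma}

\begin{proof}
The series $\Gamma\varphi-\varphi'\Gamma=(\Gamma\varphi\Gamma^{-1})_-\,\Gamma$ contains only negative powers of~$z$. By \eqref{eq:dGamma} it therefore equals $d_\varphi\Gamma$. Since $\Gamma$ is group-like, the coefficients of $\Gamma\varphi\Gamma^{-1}$ are primitive. So the coderivation identity holds on $\Gamma$ and on~$Y$, and hence on~$\FF$. Finally, $d_\varphi(Bf)\equiv B(\varphi_0f+d_\varphi f)$ for $f\in\FF$, and multiplication by the primitive element $\varphi_0$ is a coderivation as well.
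\end{proof}

The elements $Y$, $e_1$ and $e_2-\frac12e_1^2$ are primitive. So the lemma applies to $\sD\df d_\varphi$ with
\[
\varphi=z\bigl(Y-\tfrac12e_1\bigr)+\tfrac12\bigl(e_2-\tfrac12e_1^2+[Y,e_1]\bigr).
\]
Here $\varphi'=\varphi-[Y,e_1]$, and
\begin{align*}
\sD B&=XBY+\tfrac12(BAXB+BYAB)-\tfrac12(XBAB+BABY)-\tfrac14BABAB,\\
-\sD A&=YAX+\tfrac12(AXBA+ABYA)-\tfrac12(ABAX+YABA)-\tfrac14ABABA .
\end{align*}
Both expressions are fixed by $\tau$, so $\tau\sD\tau=\sD$. Let $\sD_0$ be the part of $\sD$ that preserves the degree in~$Y$. The two formulas give
\begin{equation}\label{eq:D0}
\sD_0\,e_1=[e_1,e_2].
\end{equation}

Now let $f\in\grt$ be homogeneous of degree $n$ and depth $m\ge2$. Put $C\df BA$ and $\psi\df f(X,-C)$. Let $\sP$ be the derivation
\[
\sP X=\sP Y=0,\qquad\sP B=\psi B,\qquad\sP A=-A\psi .
\]
The second step of the next proof is a form of \'Ecalle's senary relation; compare \cite{S}.

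\begin{lemma}\label{lem:P}
We have $\sP=d_\varphi$ for a polynomial $\varphi$ with primitive coefficients.
\end{lemma}

\begin{proof}
Write $\psi B=\sum X^jB\varphi_j$ and $A\psi=\sum\varphi'_jAX^j$ with $\varphi_j,\varphi_j'\in\FF$. Then $\sP$ has the form~\eqref{eq:d}.

We first show that the $\varphi_j$ are primitive. The element $\varphi_0$ arises from $\psi$ by discarding the words that begin with $X$ and replacing $CX^{k_1-1}\cdots CX^{k_d-1}$ by $e_{k_1}\cdots e_{k_d}$. Reversing words multiplies the Lie polynomial $f$ by a sign, and reversing words in the $e_k$ preserves the coproduct. So $\varphi_0$ is primitive by~(G3). For $u\in\Q$, let $\theta_u$ be the automorphism $X\mapsto X-u$. It sends $\Gamma(z)$ to $\Gamma(z+u)$, so it preserves primitive elements. It fixes $\psi$, which is a Lie polynomial of degree at least~$2$. Hence $\sum(X-u)^jB\,\theta_u\varphi_j=\sum X^jB\varphi_j$ in $\MM=\Q[X]\otimes B\FF$. Evaluating the first tensor factor at $u$ gives $\varphi(u)=\theta_u\varphi_0$. So $\varphi(u)$ is primitive for all~$u$, as required.

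Next we show that $\varphi'=(\Gamma\varphi\Gamma^{-1})_+$. By \eqref{eq:dGamma},
\begin{equation}\label{eq:Pi}
\sP\Gamma=\Gamma\varphi-\varphi'\Gamma+\Pi\qquad\text{for some }\Pi\in\FF[z].
\end{equation}
As $(\sP\Gamma)\Gamma^{-1}$ contains only negative powers of $z$, it suffices to prove $\Pi=0$. Put $X'\df X-C$, $G\df(z-X)^{-1}$ and $G'\df(z-X')^{-1}$. From $G-G'=G'CG=GCG'$ we obtain
\[
\Gamma^{-1}=1-AG'B,\qquad\Gamma^{-1}AG=AG',\qquad GB\,\Gamma^{-1}=G'B .
\]
By (G1), the polynomial $\chi\df f(-C,-X')$ satisfies $[X,\psi]+[X',\chi]=0$. Since $\sP\Gamma=A[G,\psi]B=AG[X,\psi]GB$, it follows that
\[
\Gamma^{-1}(\sP\Gamma)\Gamma^{-1}=-AG'[X',\chi]G'B=-A[G',\chi]B .
\]
Write $\chi B=\sum X'^jB\kappa_j$ and $A\chi=\sum\kappa_j'AX'^j$ with $\kappa_j,\kappa'_j\in\FF$, and put $\kappa=\sum\kappa_jz^j$ and $\kappa'=\sum\kappa_j'z^j$. As in \eqref{eq:dGamma}, the right-hand side equals $\Gamma^{-1}\kappa-\kappa'\Gamma^{-1}+\Pi'$ for some $\Pi'\in\FF[z]$. Multiplying by $\Gamma$ on both sides and comparing with \eqref{eq:Pi} gives
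\[
\Pi=\Gamma\,\Pi'\,\Gamma+H\Gamma-\Gamma H',\qquad H\df\kappa+\varphi',\quad H'\df\kappa'+\varphi .
\]
Choose a letter $e_k$ that occurs in none of the polynomials $\Pi,\Pi',H,H'$. The terms containing $e_k$ twice give $e_k\Pi'e_k=0$, so $\Pi'=0$. The terms containing it once then give $He_k=e_kH'$, so $H=H'\in\Q[z]$. Therefore $\Pi=0$.
\end{proof}

\subsection{A double commutator}
Put $\sQ\df\tau\sP\tau$ and $\Psi\df\tau\psi=(-1)^{n-1}f(Y,-e_1)$. Then $\sQ B=B\Psi$ and $\sQ A=-\Psi A$. So $\sQ=d_\Psi$, and $\Psi$ is primitive. Define
\[
\sE\df[\sQ,[\sD,\sP]] .
\]

\begin{proposition}\label{prop:E}
The transpose of $\sE$ induces a derivation of $\Zf$ which lowers the weight by $2n+2$ and vanishes on all symbols with fewer than $m$ zeros. It sends some symbol of weight $2n+2$ with exactly $m$ zeros to a nonzero rational number.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:coder} and~\ref{lem:P}, the derivations $\sD$, $\sP$ and $\sQ$ induce coderivations of $\MM/\NN$. They raise the weight by $2$, $n$ and~$n$. So the transpose of $\sE$ is a derivation of $(\mathcal V,\ast)$ that lowers the weight by $2n+2$.

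From $\sP(AB)=0$ and $\sQ(BA)=0$ we get $\sP\Psi=0$ and $\sQ\psi=0$. Hence $\sP\sQ$ and $\sQ\sP$ both send $B$ to $\psi B\Psi$ and $A$ to $\Psi A\psi$, so $[\sP,\sQ]=0$. The Jacobi identity now gives
\[
\tau\sE\tau=[\sP,[\sD,\sQ]]=\sE .
\]
Thus the transpose of $\sE$ commutes with $\tau$ and descends to~$\Zf$.

By (G1), the least degree of $\Psi$ in $Y$ is~$m$. Let $\Psi_m$ be the part of this degree. Neither $\sD$ nor $\sP$ lowers the degree in~$Y$, so $\sE$ raises it by at least~$m$. Its transpose therefore vanishes on words with fewer than $m$ letters~$b_0$.

It remains to show that the part $(\sE B)_m$ of degree $m$ in $Y$ is not in~$\NN$. Put $\sF\df[\sD_0,\sP]$. On an element of $\MM$ that does not contain~$Y$, the derivation $\sQ$ acts as right multiplication by~$\Psi$. Hence
\[
(\sE B)_m=(\sF B)\Psi_m-\sF(B\Psi_m)=-B\,\sF\Psi_m .
\]
Now $\Psi_m$ is a polynomial in $Y$ and $e_1$. We have $\sF Y=0$, and \eqref{eq:D0} together with $\sP e_1=0$ gives
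\[
\mu\df\sF e_1=-[e_1,\sP e_2]=-A\,[C,[X,\psi]]\,B .
\]
In a free algebra, only the polynomials in a generator commute with that generator. So $\mu\neq0$. Moreover, every word of $\mu$ contains a letter $e_k$ with $k\ge2$. Choose a word $u$ of $\mu$ that begins with as many letters $e_1$ as possible.

The Lie polynomial $\Psi_m$ is killed by the derivation $Y\mapsto1$, $e_1\mapsto0$. This derivation does not kill $gY^j$ when $j\ge1$ and $g$ is not divisible by $Y$ on the right. So some word $p\,e_1$ occurs in $\Psi_m$, where $p$ has $n-1$ letters.

Each term of $\sF\Psi_m$ is a word $p'u'p''$, where $p'e_1p''$ occurs in $\Psi_m$ and $u'$ occurs in~$\mu$. Suppose that $p'u'p''=pu$, and compare the positions of the first letter $e_k$ with $k\ge2$. The word $p'$ has at most $n-1$ letters, and $u'$ begins with at most as many letters $e_1$ as~$u$. This forces $p'=p$, $p''=1$ and $u'=u$. So $pu$ occurs in $\sF\Psi_m$. It contains exactly $m$ letters $Y$ and does not end in~$Y$. The word of $\mathcal V$ dual to $Bpu$ gives the required symbol.
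\end{proof}

\begin{lemma}\label{lem:depth}
For every $m\ge1$, the Lie algebra $\grt$ contains homogeneous elements of depth exactly $m$ in infinitely many degrees. For $m=2$ the degree $8$ occurs.
\end{lemma}

\begin{proof}
The case $m=1$ is (G2). Let $g$ be the part of degree $m$ in $b$ of a homogeneous element $\tilde g$ of depth~$m$. The part of degree $m+1$ in $b$ of $\{\sigma_{2k+1},\tilde g\}$ is $\{\ad_a^{2k}b,g\}$, and there are no parts of lower degree. Identify $a^{i_0}ba^{i_1}\cdots ba^{i_{m+1}}$ with the commutative monomial $z_0^{i_0}\cdots z_{m+1}^{i_{m+1}}$. Then
\[
\{\ad_a^{2k}b,\,g\}=\sum_{i=0}^m(z_i-z_{i+1})^{2k}g_i-(z_0-z_{m+1})^{2k}\,[b,g],
\]
with polynomials $g_i$ that do not depend on~$k$. The $m+2$ squares in this formula are distinct, and $[b,g]\neq0$. By the Vandermonde determinant, the bracket cannot vanish for $m+2$ consecutive values of~$k$. This proves the first claim by induction.

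For $k=1$ and $g=\ad_a^4b$, the bracket is, up to sign, the product of the pairwise differences of $(z_0-z_1)^2$, $(z_1-z_2)^2$ and $(z_0-z_2)^2$. So $\{\sigma_3,\sigma_5\}$ has depth~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
By Lemma~\ref{lem:depth}, there are elements of $\grt$ of depth $m$ and of degrees $n_1<n_2<\cdots$, with $n_1=8$ if $m=2$. Proposition~\ref{prop:E} gives derivations $\partial_i$ of $\Zf$ and symbols $v_i$ of weight $2n_i+2$ with exactly $m$ zeros. After scaling, $\partial_iv_i=1$.

Let $\mathcal R$ be the subalgebra generated by the symbols with fewer than $m$ zeros. The derivation $\partial_i$ vanishes on~$\mathcal R$. It also vanishes on $v_1,\dots,v_{i-1}$, because their weights are less than $2n_i+2$. Suppose that $\sum_{j=0}^da_jv_i^j=0$ with $a_j\in\mathcal R[v_1,\dots,v_{i-1}]$. Applying $\partial_i^d$ gives $d!\,a_d=0$, and so all $a_j$ vanish by descending induction. Hence the $v_i$ are algebraically independent over~$\mathcal R$.
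\end{proof}

\begin{thebibliography}{HMSW}

\bibitem[Ba]{Ba} H.~Bachmann, \emph{The algebra of bi-brackets and regularized multiple Eisenstein series}, J. Number Theory \textbf{200} (2019), 260--294.

\bibitem[BvI]{BvI} H.~Bachmann and J.-W.~van Ittersum, \emph{Formal multiple Eisenstein series and their derivations}, with an appendix by N.~Matthes, Adv. Math. \textbf{487} (2026), 110739.

\bibitem[BKa]{BKa} H.~Bachmann and H.~Kawamura, \emph{Lie algebras for multiple Eisenstein series and multiple $q$-zeta values}, arXiv:2609.29574.

\bibitem[Bo]{Bo} A.~Borodin, \emph{Isomonodromy transformations of linear systems of difference equations}, Ann. of Math. \textbf{160} (2004), 1141--1182.

\bibitem[Br]{Br} B.~Brindle, \emph{On the structure of multiple $q$-zeta values}, arXiv:2511.07302.

\bibitem[Bu1]{Bu1} A.~Burmester, \emph{An algebraic approach to multiple $q$-zeta values}, Ph.D. thesis, Universit\"at Hamburg, 2023.

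\bibitem[Bu2]{Bu2} A.~Burmester, \emph{Balanced multiple $q$-zeta values}, Adv. Math. \textbf{439} (2024), arXiv:2303.09436.

\bibitem[Dr]{Dr} V.~G.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem[F]{F} H.~Furusho, \emph{Double shuffle relation for associators}, Ann. of Math. \textbf{174} (2011), 341--360.

\bibitem[HMSW]{HMSW} M.~Hirose, T.~Maesaka, S.~Seki and T.~Watanabe, \emph{The $\ZZ$-module of multiple zeta values is generated by ones for indices without ones}, arXiv:2505.07221.

\bibitem[HMW]{HMW} M.~Hirose, T.~Maesaka and T.~Watanabe, \emph{A unified proof of conjectures on the spaces of multiple $q$-zeta values}, arXiv:2605.28584.

\bibitem[vI]{vI} J.-W.~M.~van Ittersum, \emph{Multiple $q$-zeta values as polynomials in partition multiplicities}, arXiv:2611.06301.

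\bibitem[S]{S} L.~Schneps, \emph{Double shuffle and Kashiwara--Vergne Lie algebras}, J. Algebra \textbf{367} (2012), 54--74.

\bibitem[V]{V} A.~P.~Veselov, \emph{Yang--Baxter maps and integrable dynamics}, Phys. Lett. A \textbf{314} (2003), 214--221.

\end{thebibliography}
\end{document}
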